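\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\NC}{\mathsf{N_C}}
\newcommand{\sqs}{\sqsubseteq}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\TEL}{\ensuremath{\mathcal{TEL}^{\circ}}}
\newcommand{\TELf}{\ensuremath{\mathcal{TEL}^{\circ}_{\mathit{future}}}}
\newcommand{\TELl}{\ensuremath{\mathcal{TEL}^{\circ}_{\mathit{lin}}}}
\newcommand{\step}{\mathrm{step}}

\title{Relating Temporal Description Logics to Formal Grammars\\
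Using One Explicit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgaux, Gnatenko and Thomazo showed that the future fragment of the temporal
description logic \TEL{} defines the same sets of numbers as unary conjunctive
grammars, with polynomial translations both ways. We give a short proof, built on
one explicitly written model. It uses neither derivations nor canonical models,
and the translation from grammars is verified by inspection. The undecidability
of query answering in \TEL{} was deduced from this correspondence through a
theorem of Je\.z and Okhotin, which rests on a simulation of cellular automata.
We replace that theorem by a direct encoding of two-counter machines, so that
the only result we import is the undecidability of their halting problem.
\end{abstract}

\section{Introduction}

In \emph{ontology-mediated query answering}, a query is posed to data (an ABox)
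together with background knowledge (a TBox), and the answers include whatever
the two entail. The description logic \EL{} \cite{BBL} is a common choice for
the TBox, because its reasoning is tractable. Once facts carry timestamps, the
TBox should be able to speak about time as well; see \cite{survey} for the many
ways of arranging this. The logic \TEL{} of Guti\'errez-Basulto, Jung and
Kontchakov \cite{GJK} adds to \EL{} the operator $\Next^n$ (``$n$ steps from
now'') and lets some roles be \emph{rigid}, that is, constant over time.

\begin{example}\label{ex:orchard}
An orchard remains an orchard and has a sapling every year. Saplings mature in
five years, and whatever has a mature tree is productive:
\begin{gather*}
\mathsf{Orchard}\sqs\Next\mathsf{Orchard},\qquad
\mathsf{Orchard}\sqs\exists\mathsf{hasTree}.\mathsf{Sapling},\\
\mathsf{Sapling}\sqs\Next^5\mathsf{Mature},\qquad
\exists\mathsf{hasTree}.\mathsf{Mature}\sqs\mathsf{Productive}.
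\end{gather*}
If $\mathsf{hasTree}$ is rigid, an orchard recorded in 2026 is productive from
2031 onwards.
\end{example}

Query answering is decidable for TBoxes whose consequences are \emph{ultimately
periodic} in time \cite{GJK}. The general case was settled by Bourgaux, Gnatenko
and Thomazo \cite{BGT}. Their main result is that, for TBoxes that never refer to
the past, the sets $\{n\mid\T\models A\sqs\Next^nB\}$ are exactly those generated
by Okhotin's \emph{conjunctive grammars} \cite{Okhotin} over one letter. The
proof sets up a derivation calculus, shows it complete by means of a canonical
model, eliminates non-rigid roles, and checks each of two translations by
inductions over derivations. Undecidability is then inherited from Je\.z and
Okhotin \cite{JO}, who simulate cellular automata on the positional notation of
numbers.

The closest work to ours is by Gnatenko and Kontchakov \cite{GK}. They encode
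canonical models by sets of integers, extend the correspondence to systems of
equations over such sets, and obtain simpler proofs of the known results. We
follow them in using sets of integers in place of words. We have seen only the
abstract and opening of \cite{GK}, so we cannot compare the proofs line by line,
and we claim no priority for the statement of Lemma~\ref{lem:main} below.

Our contribution consists of two simplifications. In Section~\ref{sec:future},
we read a model of a TBox directly off \emph{any} solution of a small system of
inclusions. This is the only semantic argument needed for the correspondence:
the converse translation is correct because the system of the resulting TBox
contains the original grammar verbatim. The same lemma gives, in
Section~\ref{sec:linear}, the link of \cite{BGT} between linear TBoxes and
context-free grammars. In Section~\ref{sec:taqa}, we prove the undecidability
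results without \cite{JO}, by storing two counters in a number with four nonzero
digits. All proofs are given in full.

Several ingredients are borrowed. Indexing nonterminals by pairs of concept
names, simulating concatenation by a rigid role, and the final reductions in
Section~\ref{sec:undec} come from \cite{BGT}. Our model is a temporal version of
the usual \EL{} model with one element per concept name \cite{BBL}, and is akin
to the quasimodels of \cite{GJK}. The system for the powers of four is Je\.z's
\cite{Jez}, as is the technique of changing a digit by an addition followed by an
intersection. Viewing a counter as the difference of two increasing ones is
folklore.

\section{Preliminaries}

\subsection{The \TEL{} temporal description logic}

\paragraph{Syntax.}
There are countably infinite sets of individual, concept and role names, and each
role name is either \emph{rigid} or \emph{local}. As in \cite{BGT}, a
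\emph{TBox} $\T$ is a finite set of concept inclusions
\[
C\sqs\Next^nB,\qquad C\sqcap D\sqs B,\qquad C\sqs\exists r.D,\qquad
\exists r.E\sqs B,
\]
with concept names $B,C,D,E$, a role name $r$, and $n\in\Z$ written in unary. We
omit $\Next^0$, and write $\NC(\T)$ for the set of concept names in $\T$. The
fragment \TELf{} requires $n\ge0$, and the fragment \TELl{} forbids $\sqcap$. An
\emph{ABox} is a finite set of facts $A(a,t)$ and $r(a,b,t)$, where $a,b$ are
individual names and $t\in\Z$.

\paragraph{Semantics.}
An interpretation has a domain $\Delta$ that contains the individual names. For
each time $t\in\Z$, it gives sets $A^t\subseteq\Delta$ and relations
$r^t\subseteq\Delta\times\Delta$, where $r^t$ does not depend on $t$ if $r$ is
rigid. We put $(\Next^nB)^t=B^{t+n}$, $(C\sqcap D)^t=C^t\cap D^t$ and
$(\exists r.E)^t=\{x\mid (x,y)\in r^t\text{ for some }y\in E^t\}$. A concept
inclusion holds if it holds at every time. The facts $A(a,t)$ and $r(a,b,t)$ hold
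if $a\in A^t$ and $(a,b)\in r^t$, respectively. Entailment, written $\models$, is
truth in all models.

\paragraph{Query answering and ultimately periodic TBoxes.}
\emph{Temporal atomic query answering} (TAQA) asks whether a given TBox and ABox
entail a given fact $A(a,t)$. For $A,B\in\NC(\T)$, let
\[
S_{AB}=\{n\in\Z\mid\T\models A\sqs\Next^nB\}.
\]
The TBox is \emph{ultimately periodic} if every $S_{AB}$ is \emph{semilinear},
that is, a finite union of sets $b+p_1\N+\dots+p_k\N$ with $b,p_i\in\Z$. An
infinite semilinear set contains an infinite arithmetic progression.

\subsection{Conjunctive grammars}\label{sec:grammars}

\paragraph{Syntax and semantics.}
A \emph{conjunctive grammar} $G$ is a finite set of rules
$B\to\alpha_1\,\&\cdots\&\,\alpha_k$, where $B$ is a nonterminal, $k\ge1$, and the
$\alpha_i$ are words of terminals and nonterminals. The languages $L_G(B)$ form
the least family in which, for each rule, $L_G(B)$ contains the intersection of
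the concatenations denoted by the $\alpha_i$. A grammar is \emph{context-free} if
always $k=1$, and \emph{unary} if it has a single terminal $c$.

\paragraph{Systems of inclusions.}
We use the classical reading of grammars as equations \cite{GR}. A \emph{system}
is a finite set of inclusions $X\supseteq\varphi$, where $X$ is a variable ranging
over subsets of $\Z$, and $\varphi$ is built from variables and singletons
$\{n\}$ by $\cup$, $\cap$ and elementwise addition $+$. These operations are
monotone and preserve unions of increasing chains. So a system has a least
solution, namely the limit of the \emph{iteration} that starts with empty sets
and repeatedly adds each right-hand side to its left-hand side. If all singletons
are nonnegative, we call the system \emph{nonnegative}; its least solution then
lies in $\N$. We use two evident facts.
\begin{itemize}
\item[(a)] If the inclusions for some set of variables mention no other
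variables, then on that set the least solution is the least solution of those
inclusions alone. Indeed, the two iterations agree.
\item[(b)] Replacing a subexpression $\psi$ by a fresh variable $Y$, and adding
$Y\supseteq\psi$, preserves the least solution on the old variables. Indeed, old
solutions extend to new ones and new ones restrict to old ones.
\end{itemize}
By (b), and by splitting unions, every system can be \emph{flattened} in
polynomial time to inclusions of the forms $B\supseteq\{n\}$, $B\supseteq C$,
$B\supseteq C\cap D$ and $B\supseteq C+E$.

Identify $c^n$ with $n$. Then $\to$, $\&$ and concatenation become $\supseteq$,
$\cap$ and $+$. Thus a unary grammar is a nonnegative system, a flat nonnegative
system is a unary grammar, and the languages are the least solution. We pass
freely between the two.

\section{Future \TEL{} and unary conjunctive grammars}\label{sec:future}

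The two theorems of this section make up the main result of
\cite[Section~3]{BGT}.

\begin{theorem}[TBoxes to Grammars]\label{thm:togrammar}
From a \TELf-TBox $\T$ one can compute in polynomial time a unary conjunctive
grammar $G_\T$ that has, for all $A,B\in\NC(\T)$, a nonterminal $X_{AB}$ with
$S_{AB}=\{n\in\N\mid c^n\in L_{G_\T}(X_{AB})\}$.
\end{theorem}

The construction makes sense for arbitrary TBoxes.

\begin{definition}\label{def:system}
The \emph{system of} a \TEL-TBox $\T$ has variables $X_{AB}$ for
$A,B\in\NC(\T)$. For every $A\in\NC(\T)$, it contains
\begin{align}
X_{AA}&\supseteq\{0\},\label{i:zero}\\
X_{AB}&\supseteq X_{AC}+\{n\}
 &&\text{for }C\sqs\Next^nB\text{ in }\T,\label{i:next}\\
X_{AB}&\supseteq X_{AC}\cap X_{AD}
 &&\text{for }C\sqcap D\sqs B\text{ in }\T,\label{i:and}\\
X_{AB}&\supseteq X_{AC}+X_{DE}
 &&\text{for }C\sqs\exists r.D,\ \exists r.E\sqs B\text{ in }\T,\ r\text{ rigid},
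 \label{i:rigid}\\
X_{AB}&\supseteq X_{AC}+(X_{DE}\cap\{0\})
 &&\text{for }C\sqs\exists r.D,\ \exists r.E\sqs B\text{ in }\T,\ r\text{ local}.
 \label{i:local}
\end{align}
\end{definition}

\begin{lemma}\label{lem:main}
The sets $S_{AB}$ are the least solution of the system of $\T$.
\end{lemma}

\begin{proof}
The sets $S_{AB}$ clearly satisfy \eqref{i:zero}--\eqref{i:and}. For
\eqref{i:rigid} and \eqref{i:local}, let $m\in S_{AC}$ and $n\in S_{DE}$, with
$n=0$ if $r$ is local. In a model of $\T$, an element $x\in A^t$ lies in
$C^{t+m}$, so at time $t+m$ it has an $r$-edge to some $y\in D^{t+m}$. At time
$t+m+n$, the element $y$ is in $E$ and the edge is still present, so $x$ is in
$B$. Hence $m+n\in S_{AB}$.

Now let $(X_{AB})$ be any solution. Define an interpretation $\J$ on
$\NC(\T)\times\Z$, thinking of $(A,s)$ as an element that is put into $A$ at time
$s$:
\[
(A,s)\in B^t\quad\text{iff}\quad t-s\in X_{AB}.
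\]
Whenever $C\sqs\exists r.D$ is in $\T$ and $x\in C^u$, draw an $r$-edge from $x$
to $(D,u)$, at all times if $r$ is rigid and at time $u$ if $r$ is local. Draw no
other edges, and leave names outside $\T$ empty. The domain is countably
infinite, so any bijection identifies it with the set of individual names.

We check that $\J$ is a model of $\T$. Inclusions $C\sqs\Next^nB$ hold by
\eqref{i:next}, and inclusions $C\sqcap D\sqs B$ by \eqref{i:and}. Inclusions
$C\sqs\exists r.D$ hold because $(D,u)\in D^u$ by \eqref{i:zero}. Finally, let
$\exists r.E\sqs B$ be in $\T$, and suppose that at time $t$ there is an $r$-edge
from $(A,s)$ to $(D,u)\in E^t$. This edge was drawn for some $C\sqs\exists r.D$.
Therefore
\[
u-s\in X_{AC},\qquad t-u\in X_{DE},\qquad\text{and } t=u\text{ if $r$ is local}.
\]
By \eqref{i:rigid} or \eqref{i:local}, $t-s\in X_{AB}$, that is, $(A,s)\in B^t$.

If $n\in S_{AB}$, then in the model $\J$ the element $(A,0)\in A^0$ must lie in
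$B^n$, which means that $n\in X_{AB}$. So $S_{AB}\subseteq X_{AB}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:togrammar}]
The system of $\T$ has $O(|\T|^3)$ inclusions, and it is nonnegative when $\T$ is
in \TELf. Let $G_\T$ be its flattening, and apply Lemma~\ref{lem:main}.
\end{proof}

\begin{example}[Example~\ref{ex:orchard} continued]
Abbreviate the concept names to $\mathsf O,\mathsf S,\mathsf M,\mathsf P$.
Inclusions \eqref{i:zero} and \eqref{i:next} give $X_{\mathsf{OO}}=\N$ and
$X_{\mathsf{SM}}=\{5\}$, and then \eqref{i:rigid} gives $X_{\mathsf{OP}}=5+\N$. If
$\mathsf{hasTree}$ were local, \eqref{i:local} would leave $X_{\mathsf{OP}}$ empty.
\end{example}

For the converse, note that the first index $A$ changes in
\eqref{i:zero}--\eqref{i:rigid} only through the filler $D$ of an inclusion
$C\sqs\exists r.D$. If every filler is $A$, the variables $X_{AB}$ form a system
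of their own, and we can make it any system we like.

\begin{theorem}[Grammars to TBoxes]\label{thm:totbox}
From a unary conjunctive grammar $G$ one can compute in polynomial time a
\TELf-TBox $\T_G$ and $A\in\NC(\T_G)$ such that every nonterminal $B$ of $G$ is
in $\NC(\T_G)$ and satisfies $S_{AB}=\{n\in\N\mid c^n\in L_G(B)\}$.
\end{theorem}

\begin{proof}
Flatten $G$, and add a fresh variable $A$ with the single inclusion
$A\supseteq\{0\}$. Rewrite $B\supseteq\{n\}$ as $B\supseteq A+\{n\}$, and
$B\supseteq C$ as $B\supseteq C+\{0\}$. This preserves the least solution on the
old variables. Take the variables as concept names. For each variable $C$, the
TBox $\T_G$ contains $C\sqs\exists r_C.A$, where $r_C$ is a rigid role of its
own. It also contains
\begin{align*}
C&\sqs\Next^nB&&\text{for each }B\supseteq C+\{n\},\\
C\sqcap D&\sqs B&&\text{for each }B\supseteq C\cap D,\\
\exists r_C.E&\sqs B&&\text{for each }B\supseteq C+E.
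\end{align*}
In the system of $\T_G$, the inclusions with first index $A$ on the left are
$X_{AA}\supseteq\{0\}$ and, for the three lines respectively,
\[
X_{AB}\supseteq X_{AC}+\{n\},\qquad X_{AB}\supseteq X_{AC}\cap X_{AD},\qquad
X_{AB}\supseteq X_{AC}+X_{AE}.
\]
This is the rewritten $G$, with each variable $B$ renamed $X_{AB}$. The theorem
follows from fact~(a) and Lemma~\ref{lem:main}.
\end{proof}

\section{Linear \TEL{} and context-free grammars}\label{sec:linear}

The second correspondence of \cite{BGT} also follows from Lemma~\ref{lem:main}.
As there, only the existence of the grammar is asserted. For
$w\in\{c,d\}^*$, let $h(w)$ be the number of $c$'s in $w$ minus the number of
$d$'s.

\begin{theorem}
For every \TELl-TBox $\T$ there is a context-free grammar $\Gamma_\T$ over
$\{c,d\}$, of size polynomial in $|\T|$, that has, for all $A,B\in\NC(\T)$, a
nonterminal $X_{AB}$ with $S_{AB}=h(L_{\Gamma_\T}(X_{AB}))$.
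\end{theorem}

\begin{proof}
The system of $\T$ has no inclusion \eqref{i:and}. Replace each inclusion
\eqref{i:local} by $X_{AB}\supseteq X_{AC}$ if $0\in S_{DE}$, and delete it
otherwise. The family $S$ solves the new system, so the least solution $X$ of the
new system is contained in $S$. In particular, $0\in X_{DE}$ implies
$0\in S_{DE}$. Hence $X$ also satisfies \eqref{i:local}, and $X=S$ by
Lemma~\ref{lem:main}.

The new system has no intersections. Read it as a grammar $\Gamma_\T$, writing
$\{n\}$ as $c^n$ if $n\ge0$ and as $d^{-n}$ otherwise. The map $h$ turns
concatenation into addition and preserves unions, so it sends each stage of the
iteration for $\Gamma_\T$ onto the same stage for the system.
\end{proof}

\section{Answering temporal atomic queries}\label{sec:taqa}

A \emph{two-counter machine} has counters $0$ and $1$, both initially zero, and
finitely many states, among them $\mathit{start}$ and $\mathit{halt}$. Each state
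$q\ne\mathit{halt}$ has one instruction, either ``increment counter $i$ and go to
$q'$'' or ``if counter $i$ is zero, go to $q'$; otherwise decrement it and go to
$q''$''. It is undecidable whether the run from $\mathit{start}$ reaches
$\mathit{halt}$ \cite{Minsky}.

Call a set \emph{definable} if it is a component of the least solution of a
nonnegative system. By fact~(a), a definable set may be used as a constant in
further systems: append its own system on fresh variables. The following
proposition, proved in Section~\ref{sec:machines}, is all we need about definable
sets.

\begin{proposition}\label{prop:machines}
(i) The set $F=\{4^a\mid a\in\N\}$ is definable.
(ii) From a two-counter machine $M$ one can compute a nonnegative system defining
a set $H_M$ that is a singleton if $M$ halts, and empty otherwise.
\end{proposition}

\subsection{Undecidability results}\label{sec:undec}

Both theorems below are from \cite[Section~5.1]{BGT}.

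\begin{theorem}
Some \TELf-TBox is not ultimately periodic. Moreover, it is undecidable whether
$S_{AB}$ is semilinear, given a \TELf-TBox $\T$ and $A,B\in\NC(\T)$.
\end{theorem}

\begin{proof}
The gaps in $F$ tend to infinity, so no translate of $F$ is semilinear. Hence
$H_M+F$ is semilinear iff $M$ does not halt. Apply Theorem~\ref{thm:totbox} to
the systems for $F$ and for $H_M+F$.
\end{proof}

A concept name is \emph{rigid} if its extension is required to be the same at all
times.

\begin{theorem}
TAQA is undecidable for \TEL, and for \TELf{} with rigid concept names, when the
TBox is part of the input.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:totbox} yields a \TELf-TBox $\T$ with $S_{AB}=H_M$ for some
$A,B$. Take a fresh name $C$ and add $B\sqs C$ to $\T$. Then either add
$C\sqs\Next^{-1}C$ or declare $C$ rigid. We claim that the resulting TBox and the
ABox $\{A(a,0)\}$ entail $C(a,0)$ iff $M$ halts.

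If $M$ halts, then $B(a,n)$ is entailed for some $n\ge0$, and so are $C(a,n)$ and
$C(a,0)$. Otherwise $S_{AB}=\emptyset$. Take the model $\J$ of $\T$ built from the
solution $S$ in the proof of Lemma~\ref{lem:main}, with $(A,0)$ named $a$. There
$a$ is never in $B$. Putting $C^t=\Delta\setminus\{a\}$ for all $t$ gives a
countermodel.
\end{proof}

\subsection{Encoding two-counter machines}\label{sec:machines}

We write $kX=\{kx\mid x\in X\}$. If $X$ is definable and $k\ge1$, then $kX$ is
definable: multiply all singletons of the system by $k$, and note that
$x\mapsto kx$ is additive and injective.

\begin{proof}[Proof of Proposition~\ref{prop:machines}(i)]
We verify that Je\.z's system \cite{Jez} has least solution $Y_j=jF$. Each
inclusion is shown with the identity behind it.
\begin{align*}
Y_1&\supseteq\{1\}\cup\bigl((Y_1+Y_3)\cap(Y_2+Y_2)\bigr)&4&=1+3=2+2\\
Y_2&\supseteq\{2\}\cup\bigl((Y_1+Y_1)\cap(Y_2+Y_6)\bigr)&8&=4+4=2+6\\
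Y_3&\supseteq\{3\}\cup\bigl((Y_1+Y_2)\cap(Y_6+Y_6)\bigr)&12&=4+8=6+6\\
Y_6&\supseteq(Y_1+Y_2)\cap(Y_3+Y_3)&6&=4+2=3+3
\end{align*}
Multiplied by powers of $4$, the identities produce every element of the sets
$jF$, other than $1,2,3$, from smaller ones. So every solution has
$Y_j\supseteq jF$, by induction.

It remains to see that the sets $jF$ are a solution. Take $m$ in the intersection
for $Y_j$, and write $m=i4^a+i'4^b$ according to its second sum. If $a=b$, then
$m\in jF$ by the identity. If $a\ne b$, this addition causes no carry in base $4$,
where $6$ has the digits $1$ and $2$. In the first line, $m$ then has a digit $2$,
which no element of $F+3F$ has. In the other lines, $m$ has digit sum $5$ or $6$,
whereas elements of $F+F$ and $F+2F$ have digit sum at most $3$. So $a\neq b$ is
impossible.
\end{proof}

Consequently $P=\{256^a\mid a\in\N\}=F\cap(1+255\N)$ is definable, since
$1+255\N$ is the least solution of $Y\supseteq\{1\}\cup(Y+\{255\})$. We code a
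vector $v=(v_0,v_1,v_2,v_3)\in\N^4$ by
\[
[v]=\sum_{j=0}^{3}4^j\cdot256^{v_j}=\sum_{j=0}^{3}4^{4v_j+j}.
\]
In base $4$, this number has exactly one digit $1$ in each class of positions
modulo $4$, so the coding is injective. Write $[V]$ for the set of codes of
$V\subseteq\N^4$. The following sets are definable:
\begin{align*}
U&=P+4P+16P+64P=[\N^4],\\
Z_0&=17P+4P+64P=[\{v\mid v_0=v_2\}],\\
Z_1&=68P+P+16P=[\{v\mid v_1=v_3\}].
\end{align*}
For $0\le j\le3$, let $e_j$ be the $j$th unit vector, and abbreviate
\[
\step_j(X)=(X+255\cdot4^jP)\cap U .
\]

\begin{lemma}\label{lem:step}
For every $V\subseteq\N^4$, we have $\step_j([V])=[V+e_j]$.
\end{lemma}

\begin{proof}
The equation $[v]+255\cdot4^j\cdot256^a=[w]$ can be written as
\[
[v]+4^{4(a+1)+j}=[w]+4^{4a+j}.
\]
Each side is a sum of five powers of $4$, none occurring more than twice. By
uniqueness of base-$4$ notation, the equation holds iff both sides have the same
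multiset of exponents. Sorting the exponents modulo $4$, this says that $v_i=w_i$
for $i\ne j$, and that $\{v_j,a+1\}=\{w_j,a\}$. Equivalently, $a=v_j$ and
$w=v+e_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machines}(ii)]
At any point of the run of $M$, let its \emph{history} be the vector $v$ in which
$v_i$ and $v_{i+2}$ count the increments and the decrements of counter $i$ so
far. Counter $i$ then holds $v_i-v_{i+2}$, so $Z_i$ is its zero test. Take
variables $Z_0^+$, $Z_1^+$ and $X_q$ for each state $q$, with the inclusions
\begin{align*}
Z_i^+&\supseteq\step_i(Z_i\cup Z_i^+)&&\text{for }i=0,1,\\
X_{\mathit{start}}&\supseteq\{85\}&&\text{where }85=[(0,0,0,0)],\\
X_{q'}&\supseteq\step_i(X_q)&&\text{if $q$ increments counter $i$},\\
X_{q'}&\supseteq X_q\cap Z_i,\quad
X_{q''}\supseteq\step_{i+2}(X_q\cap Z_i^+)&&\text{if $q$ tests counter $i$}.
\end{align*}
Here $q'$ and $q''$ are the states named in the instruction of $q$. By
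Lemma~\ref{lem:step} and injectivity of the coding, the iteration produces only
codes, and we may read it in $\N^4$, where $\step_j$ adds $e_j$. The first line
then gives $Z_i^+=[\{v\mid v_i>v_{i+2}\}]$. The other lines are the initial
configuration and the transitions of $M$. So $X_q$ consists of the codes of the
histories with which the run visits $q$: these sets satisfy the inclusions, and
every solution contains them, by induction along the run. The run visits
$\mathit{halt}$ at most once, so we can take $H_M=X_{\mathit{halt}}$.
\end{proof}

\section{Discussion}

The correspondences between TBoxes and grammars all follow from one observation:
every solution of \eqref{i:zero}--\eqref{i:local} describes a model. Local roles
cost one intersection with $\{0\}$, and past operators only make some constants
negative. We have not revisited the complexity bounds that \cite{BGT} obtain for
query answering in the decidable fragments.

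Section~\ref{sec:machines} does not mention description logics. Through the sets
$H_M$ and $H_M+F$, it also reproves the theorem of Je\.z and Okhotin \cite{JO}
that emptiness, finiteness and regularity are undecidable for unary conjunctive
grammars. Their simulation shows more, as it represents a large class of sets
given in positional notation. For undecidability, it is enough to move four
digits.

\end{document}
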